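\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem*{example}{Example}
\newtheorem*{remark*}{Remark}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\GSBM}{\textsf{GSBM}}

\begin{document}

\title{Edge Label Inference in Generalized Stochastic Block Models:\\ an Elementary Proof without Eigenvector Convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Xu, Massouli\'e and Lelarge showed that edge label distributions in a sparse graph with latent node attributes can be estimated by a spectral embedding followed by local averaging. Their proof identifies the limits of the empirical eigenvectors, using sharp concentration for sparse random matrices, the spectral theory of random kernel matrices, and the Davis--Kahan theorem. We give a short, self-contained proof that uses none of these. It rests on the fact that the embedding is, up to a small error, an orthogonal projection of the true node profiles. We obtain the same error bound for the same algorithm, with no spectral gap assumption, and with the average degree only required to grow faster than $(\log n)^{2/3}$. We also give a direct proof of their impossibility result for bounded degrees.
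\end{abstract}

\section{Introduction}

In many networks the interactions have types, such as ratings, and the nodes do not fall into finitely many communities. Xu, Massouli\'e and Lelarge \cite{XML14} proposed the generalized stochastic block model (\GSBM) for such data. Their main theorem says that a spectral algorithm estimates the distribution of the interaction type for most pairs of nodes, once the average degree is logarithmic.

The algorithm uses the eigenvectors only to decide which nodes are close to one another. It is therefore natural to ask whether its analysis has to locate the eigenvectors at all. We show that it does not, and that the rest of the analysis can be done by elementary means.

\subsection{Problem formulation}

Fix a compact space $\calX$ with a probability measure $P$, a finite label set $\calL$, a symmetric function $B:\calX^2\to[0,1]$, and probability distributions $\mu_{x,y}=\mu_{y,x}$ on $\calL$. Put $\nu_{x,y}=B_{x,y}\mu_{x,y}$. Only the parameter $\omega\in(0,n]$ may depend on $n$.

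\begin{definition}
In the \GSBM, the nodes $1,\ldots,n$ receive independent attributes $\sigma_1,\ldots,\sigma_n$ with law $P$. Given the attributes, the pairs of distinct nodes behave independently. The pair $\{i,j\}$ carries an edge with label $\ell$ with probability $\frac{\omega}{n}\nu_{\sigma_i,\sigma_j}(\ell)$, and carries no edge with probability $1-\frac{\omega}{n}B_{\sigma_i,\sigma_j}$.
\end{definition}

From the resulting labeled graph $G$, one wants to estimate $\mu_{\sigma_i,\sigma_j}$ and $\frac{\omega}{n}B_{\sigma_i,\sigma_j}$.

\subsection{Main results}

Our main contribution is a new proof of the performance guarantee \cite[Theorem 1]{XML14}, restated and strengthened as Theorem~\ref{thm1}. The proof comes from three observations.
\begin{itemize}
\item The embedding essentially projects the columns of the mean matrix on a subspace of dimension $r$. Whatever this subspace is, distances can only shrink. By Pythagoras, the average loss is controlled by the singular values alone.
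\item The neighborhoods depend on the very edges that are averaged over them. A bound on the operator norm of the noise holds for all weights at once, so this dependence is harmless.
\item That norm only has to be $o(\omega)$. This follows from one union bound over sign vectors and one degree bound.
\end{itemize}
Besides Markov's inequality, we use only Weyl's inequality and the spectral theorem for Hilbert--Schmidt operators. We also reprove the impossibility result \cite[Theorem 2]{XML14}, by exchanging two attributes on a small random set of nodes.

\subsection{Related work}

The algorithm and the form of both theorems come from \cite{XML14}. So does the idea of bounding the error in the weights by a Lipschitz estimate in the squared distance, followed by Markov's inequality. The other ingredients have the following antecedents.

\paragraph*{Spectral methods without a gap}
Achlioptas and McSherry \cite{AM07} showed that the leading singular subspace of a perturbed matrix captures nearly as much of the original matrix as the optimal subspace does; see also \cite{DI19}. Equation \eqref{eq:tail} below is an instance of this. Gap-free analyses are known for clustering Gaussian mixtures \cite{LZZ21} and, closest to our setting, for graphon estimation by singular value thresholding \cite{Chatterjee15,Xu18}.

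\paragraph*{Concentration of sparse random matrices}
At logarithmic degree the noise has norm $O(\sqrt\omega)$, by the Kahn--Szemer\'edi argument as developed in \cite{FO05}. Sharp bounds for smaller degrees are in \cite{BBK20}. Proposition~\ref{prop:noise} is weaker than these results, and its merit is its short proof. The treatment of level sets in that proof is a cruder, continuous version of an argument of Bilu and Linial \cite[Lemma 3.3]{BL06}.

\paragraph*{Spectra of kernel matrices}
Proposition~\ref{prop:spec} is known \cite{KG00}. We prove it by counting cycles, as is customary in the theory of graph limits \cite{Lovasz12}.

\paragraph*{Percolation and impossibility}
Our exchange of attributes is a cluster move of the kind introduced in \cite{SW87,WSK89}. Percolation bounds for inference on graphs were developed in \cite{AB20,PW20}. That absent edges carry little information when the classes are balanced was used in \cite{MNS15}.

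\subsection{Notation}

For a matrix $X$, we write $X_i$ for its $i$-th column, $s_1(X)\ge s_2(X)\ge\cdots$ for its singular values, $\|X\|$ for its operator norm and $\|X\|_F$ for its Frobenius norm. Weyl's inequality states that $|s_k(X)-s_k(Y)|\le\|X-Y\|$. Limits of random variables are in probability, and ``a.a.s.'' means with probability tending to one.

For random $n\times n$ arrays, $X\approx Y$ means that $\|X-Y\|_F/n\to0$. In that case Markov's inequality gives constants $\gamma_n\to0$ such that, a.a.s., $|X_{ij}-Y_{ij}|\le\gamma_n$ for all but $\gamma_nn^2$ pairs $(i,j)$.

\section{Spectral reconstruction if $\omega\gg(\log n)^{2/3}$}

Let $A^\ell$ be the adjacency matrix of the edges with label $\ell$, and let $A=\sum_\ell A^\ell$. Let $h_\epsilon(x)=\min(1,\max(0,2-x/\epsilon))$. Algorithm~\ref{alg} is the procedure of \cite{XML14}.

\begin{algorithm}[h]
\caption{Spectral algorithm with parameters $r\ge1$ and $\epsilon>0$}\label{alg}
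\begin{algorithmic}[1]
\STATE Draw independent uniform weights $W(\ell)\in[0,1]$ and form $\tilde A=\sum_\ell W(\ell)A^\ell$.
\STATE Find $r$ eigenvalues of $\tilde A$ of largest modulus, $|\hat\lambda_1|\ge\cdots\ge|\hat\lambda_r|$, with orthonormal eigenvectors $v_1,\ldots,v_r$.
\STATE Set $z_i=\frac{\sqrt n}{\hat\lambda_1}\big(\hat\lambda_1v_1(i),\ldots,\hat\lambda_rv_r(i)\big)$ and $w_{ik}=h_\epsilon(\|z_i-z_k\|)$.
\STATE Output
\[
\hat\mu_{ij}(\ell)=\frac{\sum_kw_{ik}A^\ell_{kj}}{\epsilon+\sum_kw_{ik}A_{kj}},\qquad
\hat B_{ij}=\frac{\sum_kw_{ik}A_{kj}}{\epsilon+\sum_kw_{ik}}.
\]
\end{algorithmic}
\end{algorithm}

We condition on $W$ throughout. The kernel $K(x,y)=\sum_\ell W(\ell)\nu_{x,y}(\ell)$ takes values in $[0,1]$ and defines a self-adjoint Hilbert--Schmidt operator $T$ on $L_2(P)$. List its eigenvalues as $|\lambda_1|\ge|\lambda_2|\ge\cdots$, padding with zeros if necessary. Define
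\begin{align*}
\epsilon_r&=\sum_{k>r}\lambda_k^2, & d(x,x')^2&=\int\big(K(x,y)-K(x',y)\big)^2P(dy),\\
\delta&=|\lambda_1|\epsilon, & m(x)&=\int h_\delta(d(x,y))\,P(dy).
\end{align*}
The regularity assumption is that of \cite{XML14}.

\begin{assumption}\label{ass}
Each function $(x,y)\mapsto\nu_{x,y}(\ell)$ is continuous. There is a nondecreasing function $\psi$ with $\psi(0+)=0$ such that $|B_{x,y}-B_{x',y'}|$ and each $|\nu_{x,y}(\ell)-\nu_{x',y'}(\ell)|$ are at most $\psi(d(x,x')+d(y,y'))$.
\end{assumption}

\begin{theorem}\label{thm1}
Let Assumption~\ref{ass} hold, let $\lambda_1\ne0$, and let $\omega/(\log n)^{2/3}\to\infty$. Fix $r$ and $\epsilon$, and constants $t>\epsilon_r/2$ and $q>\epsilon_r/(2t-\epsilon_r)$. Put
\[
\eta_i=2\psi(2\delta)+\frac{t}{\delta^2\,m(\sigma_i)}.
\]
Then a.a.s.\ at least a fraction $1-q$ of the ordered pairs $(i,j)$ satisfy
\begin{equation}\label{eq:main}
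\max_\ell B_{\sigma_i,\sigma_j}\big|\hat\mu_{ij}(\ell)-\mu_{\sigma_i,\sigma_j}(\ell)\big|\le\eta_i,
\qquad
\Big|\hat B_{ij}-\frac\omega nB_{\sigma_i,\sigma_j}\Big|\le\frac\omega n\,\eta_i .
\end{equation}
In particular, if $\epsilon_r>0$ one may take $t=q=\sqrt{\epsilon_r}$.
\end{theorem}

The last sentence holds because $\epsilon_r\le1-\lambda_1^2<1$, so that $\epsilon_r/(2\sqrt{\epsilon_r}-\epsilon_r)<\sqrt{\epsilon_r}$. If $\epsilon_r=0$, then $t$ and $q$ may be arbitrarily small. If in addition $\psi(2\delta)>0$, even $t=0$ is allowed, by the remark in Section~\ref{sec:proof1}. The next example shows that no more can be asked when $\epsilon_r=0$.

\begin{example}
Take a one-point space, a single label, $r=1$, $B\equiv b>0$, and $\omega=C\log n$ with $Cb<1$. Then $\epsilon_r=0$ and $|\lambda_1|>|\lambda_2|$. With $\psi\equiv0$ and $t=0$, the bound \eqref{eq:main} fails for every pair, since $\hat\mu_{ij}<1$. With $\psi(s)=s$, $\epsilon<1/4$ and $t$ small, we have $\eta_i<b$. But $G$ is an Erd\H os--R\'enyi graph below the connectivity threshold, so a.a.s.\ it has an isolated node $j$, for which $\hat B_{ij}=0$. Hence \eqref{eq:main} cannot hold with $q=0$.
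\end{example}

\paragraph*{Comparisons to previous work}
Theorem 1 of \cite{XML14} is the statement \eqref{eq:main} with $t=q=\sqrt{\epsilon_r}$, under the stronger hypotheses $\omega\ge C\log n$ and $|\lambda_r|>|\lambda_{r+1}|$. For $\epsilon_r>0$ we recover it exactly, constants included. For $\epsilon_r=0$ the example shows that it has to be read with vanishing error terms, and we recover it in that form.

The proof in \cite{XML14} combines the bound of \cite{FO05}, the convergence of kernel eigenvectors, and the Davis--Kahan theorem. It then discards badly embedded nodes and nodes with many such neighbors, and applies Bernstein's inequality to what remains. None of these steps is needed here. The analysis in \cite{Xu18} also needs no gap and gives rates of convergence, but it concerns a different estimator on unlabeled graphs, and it relies on the $O(\sqrt\omega)$ bound.

\section{Impossibility if $\omega=O(1)$}

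Now let $P$ be uniform on $\calX=\{1,\ldots,r\}$ with $r\ge2$, and let $\omega$ be constant. Suppose that $\nu_{x,y}(\ell)$ equals $\alpha_\ell$ if $x=y$ and $\beta_\ell$ otherwise. Put
\[
\tau=\frac1r\sum_\ell|\alpha_\ell-\beta_\ell|.
\]

\begin{theorem}\label{thm2}
If $\omega\tau<1$, then for any two distinct nodes $\rho,v$ and all $x,y\in\calX$,
\[
\PP(\sigma_\rho=x\mid G,\sigma_v=y)\to1/r .
\]
\end{theorem}

\paragraph*{Comparisons to previous work}
This is \cite[Theorem 2]{XML14}, where $\alpha_\ell$ and $\beta_\ell$ are written $a\mu(\ell)/(a+b)$ and $b\nu(\ell)/(a+b)$. The proof there couples a neighborhood of $\rho$ with a Galton--Watson tree, analyzes the tree, and returns to the graph through a lemma of \cite{MNS15}. Ours stays on the graph. The threshold is the same, and it is not sharp.

\section{Proofs}

\subsection{Proof of Theorem \ref{thm1}}\label{sec:proof1}

Abbreviate $B_{\sigma_i,\sigma_j}$, $\mu_{\sigma_i,\sigma_j}$, $\nu_{\sigma_i,\sigma_j}$ to $B_{ij}$, $\mu_{ij}$, $\nu_{ij}$. Define the $n\times n$ matrices
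\[
N^\ell=\big(\nu_{ij}(\ell)/n\big),\qquad N=\big(K(\sigma_i,\sigma_j)/n\big)=\sum_\ell W(\ell)N^\ell,\qquad H=\tilde A/\omega .
\]
We use two facts, both proved from scratch in the appendix.

\begin{proposition}\label{prop:noise}
If $\omega/(\log n)^{2/3}\to\infty$, then $\|A^\ell/\omega-N^\ell\|\to0$ for each $\ell$. Hence $\|H-N\|\to0$.
\end{proposition}

\begin{proposition}\label{prop:spec}
We have $\|N\|_F^2\to\sum_k\lambda_k^2$, and $s_k(N)\to|\lambda_k|$ for each fixed $k$.
\end{proposition}

Let $\Pi$ be the orthogonal projection on the span of $v_1,\ldots,v_r$, and let $\Pi^\perp=I-\Pi$. By the propositions and Weyl's inequality, $s_k(H)\to|\lambda_k|$. Since $\|\Pi H\|_F^2=\sum_{k\le r}s_k(H)^2$ and $\|\Pi(H-N)\|_F\le\sqrt r\,\|H-N\|\to0$, we get
\begin{equation}\label{eq:tail}
\|\Pi^\perp N\|_F^2=\|N\|_F^2-\|\Pi N\|_F^2\to\epsilon_r .
\end{equation}

\paragraph*{Step 1: projection can only increase the weights.}
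Put $H'=|\lambda_1|H/\|H\|$, so that $\|H'-N\|\to0$. As $\hat\lambda_lv_l(i)=\langle\tilde A_i,v_l\rangle$, the weights of the algorithm are
\[
w_{ik}=h_\delta\big(\sqrt n\,\|\Pi(H'_i-H'_k)\|\big).
\]
Define $D_{ik}=n\|\Pi(N_i-N_k)\|^2$ and $R_{ik}=n\|\Pi^\perp(N_i-N_k)\|^2$. Any matrix $Y$ satisfies $\sum_{i,k}\|Y_i-Y_k\|^2\le2n\|Y\|_F^2$. Apply this to $Y=\Pi(H'-N)$, whose Frobenius norm tends to zero. Since $h_\delta$ is Lipschitz, we obtain $w\approx h_\delta(\sqrt D)$, where functions of arrays are taken entrywise.

By Pythagoras,
\[
D_{ik}+R_{ik}=\frac1n\sum_l\big(K(\sigma_l,\sigma_i)-K(\sigma_l,\sigma_k)\big)^2 .
\]
Given $\sigma_i$ and $\sigma_k$, the terms with $l\ne i,k$ are independent, lie in $[0,1]$, and have mean $d(\sigma_i,\sigma_k)^2$. So $D_{ik}+R_{ik}$ differs from $d(\sigma_i,\sigma_k)^2$ by $O(1/n)$ in mean square. The function $s\mapsto h_\delta(\sqrt s)$ is nonincreasing, with Lipschitz constant $1/(2\delta^2)$. Setting $f=h_\delta(\sqrt D)-h_\delta(\sqrt{D+R})$, we conclude that
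\begin{equation}\label{eq:weights}
w\approx u:=g+f,\qquad g_{ik}:=h_\delta(d(\sigma_i,\sigma_k)),\qquad 0\le f_{ik}\le\frac{R_{ik}}{2\delta^2}.
\end{equation}

\paragraph*{Step 2: for most nodes the excess weight is small.}
Let $\bar g_i$ and $\bar f_i$ be the averages of $g_{ik}$ and $f_{ik}$ over $k$. Let $\xi_i=\sqrt n\,\Pi^\perp N_i$, let $\bar\xi$ be the average of these vectors, and put $V=\frac1n\sum_i\|\xi_i-\bar\xi\|^2\le\|\Pi^\perp N\|_F^2$. Then
\[
2\delta^2\bar f_i\le\frac1n\sum_k\|\xi_i-\xi_k\|^2=\|\xi_i-\bar\xi\|^2+V .
\]
Choose $s\in(\epsilon_r/2,t)$ and $q'$ with $\epsilon_r/(2s-\epsilon_r)<q'<q$. When $V<2s$, Markov's inequality shows that the fraction of nodes with $\bar f_i>s/\delta^2$ is at most $V/(2s-V)$. By \eqref{eq:tail}, a.a.s.
\begin{equation}\label{eq:excess}
\bar f_i\le s/\delta^2\quad\text{for all but $q'n$ nodes } i.
\end{equation}

The variance argument of Step 1 also gives $\EE(\bar g_i-m(\sigma_i))^2=O(1/n)$. Moreover, $m$ is almost everywhere at least a constant $m_0>0$. Indeed, $K$ is continuous, so finitely many open $d$-balls of radius $\delta/2$ cover $\calX$. Almost every $x$ lies in one of positive measure, and $m(x)$ is at least that measure.

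\paragraph*{Step 3: averaging removes the noise.}
For any matrices $X$ and $Y$,
\[
\|wX-uY\|_F\le\|w\|_F\,\|X-Y\|+\|w-u\|_F\,\|Y\|,\qquad\text{and}\qquad\|w\|_F\le n .
\]
No independence between $w$ and $X$ is required. Take $(X,Y)=(A^\ell/\omega,N^\ell)$, and then take both to be the matrix with all entries $1/n$. In each case $\|Y\|\le1$, so Proposition~\ref{prop:noise} and \eqref{eq:weights} give $wX\approx uY$. Thus a.a.s.\ all but $o(n^2)$ pairs $(i,j)$ satisfy, with uniform error terms and for every $\ell$,
\[
\frac1\omega\sum_kw_{ik}A^\ell_{kj}=\frac1n\sum_ku_{ik}\nu_{kj}(\ell)+o(1),\qquad
\frac1n\sum_kw_{ik}=\bar g_i+\bar f_i+o(1),\qquad
\bar g_i=m(\sigma_i)+o(1).
\]
Fix such a pair for which the inequality in \eqref{eq:excess} also holds. For large $n$, this leaves at least a fraction $1-q$ of all pairs.

Fix $\ell$, put $\hat\mu=\hat\mu_{ij}(\ell)\in[0,1]$, and write $\langle F\rangle=\sum_ku_{ik}F_k/\sum_ku_{ik}$. By the definition of the estimator, $\sum_kw_{ik}(A^\ell_{kj}-\hat\mu A_{kj})=\epsilon\hat\mu=o(\omega)$. Since $\sum_\ell\nu_{kj}(\ell)=B_{kj}$ and $\bar g_i+\bar f_i\ge m_0/2$, the relations above give
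\begin{align}
\langle F\rangle&=o(1) &&\text{for } F_k=\nu_{kj}(\ell)-\hat\mu B_{kj}=B_{kj}\big(\mu_{kj}(\ell)-\hat\mu\big),\label{eq:F1}\\
\langle F\rangle&=\tfrac n\omega\hat B_{ij}+o(1) &&\text{for } F_k=B_{kj}.\label{eq:F2}
\end{align}
In both cases the error to be bounded by $\eta_i$ is $|\langle F\rangle-F_i|+o(1)$. In both cases the $F_k$ lie in an interval of length one, namely $[-\hat\mu,1-\hat\mu]$ or $[0,1]$. Finally, if $g_{ik}>0$ then $d(\sigma_i,\sigma_k)<2\delta$, so $|F_k-F_i|\le2\psi(2\delta)$ by Assumption~\ref{ass}. Therefore
\begin{equation}\label{eq:final}
|\langle F\rangle-F_i|\le\frac{2\psi(2\delta)\,\bar g_i+\bar f_i}{\bar g_i+\bar f_i}
\le2\psi(2\delta)+\frac{\bar f_i}{\bar g_i}
\le2\psi(2\delta)+\frac{s}{\delta^2m(\sigma_i)}+o(1).
\end{equation}
As $s<t$ and $m\le1$, the $o(1)$ terms are absorbed, and \eqref{eq:main} follows. \qed

\begin{remark*}
Suppose that $\epsilon_r=0$ and $\psi(2\delta)>0$. Choose $\delta'\in(0,\delta]$ with $\psi(\delta')\le\psi(2\delta)/2$. By the covering argument of Step 2 and the law of large numbers, there is $c>0$ such that a.a.s.\ every $\sigma_i$ is within distance $\delta'$ of at least $cn$ attributes $\sigma_k$. For these $k$ we have $g_{ik}=1$ and $|F_k-F_i|\le\psi(2\delta)$. Since $\bar g_i+\bar f_i\le2$, this lowers the bound \eqref{eq:final} by $c\psi(2\delta)/2$. Here $s>0$ may be arbitrarily small, so \eqref{eq:main} holds with $t=0$ for every $q>0$.
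\end{remark*}

\subsection{Proof of Theorem \ref{thm2}}

Generate $G$ together with marks on some of its edges. Given the attributes, a pair carries an unmarked edge with label $\ell$ with probability $\frac\omega n\min(\alpha_\ell,\beta_\ell)$. It carries a marked edge with label $\ell$ with probability $\frac\omega n(\alpha_\ell-\beta_\ell)_+$ if its two attributes agree, and $\frac\omega n(\beta_\ell-\alpha_\ell)_+$ if they differ. Forgetting the marks gives the \GSBM.

Fix $x\ne x'$ and consider outcomes with $\sigma_\rho\in\{x,x'\}$. Let $S$ be the component of $\rho$ in the graph of marked edges between nodes with attributes in $\{x,x'\}$. Let $\Phi$ exchange the attributes $x$ and $x'$ on $S$, keeping all edges, labels and marks. This does not change $S$, so $\Phi$ is an involution.

\paragraph*{The component is small.}
Given $\sigma_\rho=x$, a fixed path of $k$ edges from $\rho$ lies in that graph with probability $(\omega\tau/n)^k$. Hence, for $j\ne\rho$,
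\[
\PP(j\in S\mid\sigma_\rho=x)\le\sum_{k\ge1}n^{k-1}(\omega\tau/n)^k=O(1/n).
\]
Let $n_x$ be the number of nodes with attribute $x$. Call an outcome \emph{good} if $v\notin S$, $|S|\le n^{1/4}$, $|n_x-n_{x'}|\le n^{2/3}$, and all degrees are at most $n^{2/3}$. Given $\sigma_\rho=x$, the outcome is a.a.s.\ good, by the last display, Markov's and Chebyshev's inequalities, and the degree bound \eqref{eq:degree}.

\paragraph*{The exchange nearly preserves probabilities.}
The map $\Phi$ changes whether two attributes agree only for pairs with one node in $S$ and the other outside $S$ with attribute in $\{x,x'\}$. No such pair carries a marked edge. The probability of an unmarked edge does not depend on the attributes, and the prior is uniform. So only the absent edges matter, and $\Phi$ multiplies the probability of an outcome by
\[
\left(\frac{1-\frac\omega n\sum_\ell\alpha_\ell}{1-\frac\omega n\sum_\ell\beta_\ell}\right)^{J},
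\]
where $J$ is the net change in the number of nonadjacent pairs with equal attributes. Each $i\in S$ contributes at most $|n_x-n_{x'}|+|S|+\deg(i)$ to $|J|$. For good outcomes, then, $|J|\le3n^{11/12}$, and the factor is $1+o(1)$ uniformly.

On good outcomes $\Phi$ also preserves $(G,\sigma_v)$. Thus, uniformly over sets $E$,
\[
\PP\big((G,\sigma_v)\in E,\ \sigma_\rho=x\big)\le\PP\big((G,\sigma_v)\in E,\ \sigma_\rho=x'\big)+o(1).
\]
Let $\pi_x=\PP(\sigma_\rho=x\mid G,\sigma_v)$. Taking $E=\{\pi_x>\pi_{x'}\}$ gives $\EE(\pi_x-\pi_{x'})_+\to0$. This holds for all $x\ne x'$, so $\pi_x\to1/r$. By symmetry $\sigma_v$ is uniform and independent of $G$, so the same holds for each fixed value $y$ of $\sigma_v$. \qed

\appendix

\section{Proof of Proposition \ref{prop:noise}}

Condition on the attributes and let $M=A^\ell-\EE A^\ell$. The matrices $\EE A^\ell/\omega$ and $N^\ell$ differ only on the diagonal, by at most $1/n$. It therefore suffices to show that, for $\omega\ge16$ and with probability at least $1-2/n$,
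\begin{equation}\label{eq:norm}
\|M\|\le12\,\omega^{1/4}(\omega+\log n)^{1/2},
\end{equation}
since the right side is $o(\omega)$ under our hypothesis. We use that a Bernoulli variable $Z$ with mean $p$ satisfies $\log\EE e^{c(Z-p)}\le p(e^c-1-c)\le\frac12pc^2e^{|c|}$ for all real $c$.

\paragraph*{Degrees.}
For any $\omega$ we have $\EE e^{\deg(i)}\le e^{(e-1)\omega}$, so
\begin{equation}\label{eq:degree}
\PP\Big(\max_i\deg(i)>2\omega+2\log n\Big)\le1/n .
\end{equation}
Outside this event, every row of $M$ has $\ell_1$ norm at most $\Delta:=3\omega+2\log n$.

\paragraph*{Sign vectors.}
Put $\kappa=12\sqrt\omega$. We claim that, with probability at least $1-1/n$,
\begin{equation}\label{eq:signs}
|\phi^\top M\chi|\le\kappa|S|\quad\text{for every set $S$ and all $\phi,\chi\in\{0,\pm1\}^n$ supported in $S$.}
\end{equation}
Fix $S,\phi,\chi$ with $|S|=k\ge1$. Put $y=\log(en/k)\ge1$ and $\theta=y/\sqrt\omega\le y/4$. The quantity $\phi^\top M\chi$ is a sum of at most $k^2/2$ independent centered Bernoulli variables, with coefficients in $[-2,2]$ and parameters at most $\omega/n$. Hence
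\[
\log\EE e^{\theta\phi^\top M\chi}\le\frac{\omega k^2}{n}\theta^2e^{2\theta}\le k\,y^2e^{1-y/2}\le\frac{16}{e}k\le6ky ,
\]
and $\PP(\phi^\top M\chi>\kappa k)\le e^{-12ky+6ky}$. There are $\binom nk9^k\le e^{4ky}$ triples $(S,\phi,\chi)$ with $|S|=k$. Also $ky\ge\log(en)$, because $k\log(en/k)$ increases on $[1,n]$. The union bound is thus at most $\sum_ke^{-2ky}\le1/n$. Replacing $\phi$ by $-\phi$ gives \eqref{eq:signs}.

\paragraph*{Level sets.}
Let $x$ be a unit vector. For $s>0$, let $\phi(s)$ have entries $\operatorname{sign}(x_i)\mathbb{I}_{\{|x_i|>s\}}$, and let $k(s)$ be the size of its support. Then $x=\int_0^\infty\phi(s)\,ds$ and $\int_0^\infty s\,k(s)\,ds=\frac12$. For $s<t$ the support of $\phi(t)$ lies in that of $\phi(s)$, so $|\phi(s)^\top M\phi(t)|$ is at most both $\kappa k(s)$ and $\Delta k(t)$. Let $L=\sqrt{\Delta/\kappa}$. Using the first bound where $t\le Ls$ and the second elsewhere,
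\[
|x^\top Mx|\le2\iint_{s<t}|\phi(s)^\top M\phi(t)|\,ds\,dt
\le2\int_0^\infty\kappa k(s)\,Ls\,ds+2\int_0^\infty\Delta k(t)\,\frac tL\,dt=2\sqrt{\kappa\Delta}.
\]
As $M$ is symmetric, this proves \eqref{eq:norm}. \qed

\section{Proof of Proposition \ref{prop:spec}}

Write $s_j=s_j(N)$. For a fixed integer $p\ge1$,
\[
\sum_js_j^{2p}=\operatorname{tr}N^{2p}=n^{-2p}\sum_{i_1,\ldots,i_{2p}}K(\sigma_{i_1},\sigma_{i_2})K(\sigma_{i_2},\sigma_{i_3})\cdots K(\sigma_{i_{2p}},\sigma_{i_1}).
\]
Each term lies in $[0,1]$. A term with distinct indices has mean $\|T^p\|_{\rm HS}^2=\sum_j\lambda_j^{2p}$, and terms with disjoint index sets are independent. So the trace has mean $\sum_j\lambda_j^{2p}+O(1/n)$ and variance $O(1/n)$, and it converges to $\sum_j\lambda_j^{2p}$. The case $p=1$ is the first assertion.

For the second, suppose by induction that $s_j\to|\lambda_j|$ for $j<k$. Then $\sum_{j\ge k}s_j^{2p}\to\sum_{j\ge k}\lambda_j^{2p}$ for every $p$. Both $\sum_js_j^2$ and $\sum_j\lambda_j^2$ are at most one. Hence, for $p\ge2$,
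\[
|\lambda_k|^{2p+2}-o(1)\le\sum_{j\ge k}s_j^{2p+2}\le s_k^{2p}\le\sum_{j\ge k}s_j^{2p}\le|\lambda_k|^{2p-2}+o(1),
\]
with error terms tending to zero in probability. Take $2p$-th roots, and let $n$ and then $p$ tend to infinity. \qed

\end{document}
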